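# A short proof of Mokhov's theorem on compatible flat metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mokhov described all nonsingular pairs of compatible flat metrics by a reduction of the Lamé equations, and integrated this reduction by dressing. We give a short proof based on two observations. First, the curvature of the pencil has no poles in the pencil parameter, because a skew-symmetric matrix cannot have rank one. Second, one integration by parts proves both Zakharov's dressing theorem and Mokhov's extension of it. The first argument also covers Jordan blocks. The second also yields every local solution.

## 1. The theorem

All geometric statements are local. A *metric* is a nondegenerate contravariant metric $g=(g^{ij}):T^*M\to TM$, where $\dim M=N$. It is either smooth and real, of any signature, or holomorphic. As in [M], eigenvalues, frames and diagonalizing coordinates may be complex-valued. Put
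$$\Gamma^{ij}_k=g^{is}\Gamma^j_{sk},\qquad R^{ij}_{kl}=g^{is}\big(\partial_k\Gamma^j_{sl}-\partial_l\Gamma^j_{sk}+\Gamma^j_{pk}\Gamma^p_{sl}-\Gamma^j_{pl}\Gamma^p_{sk}\big).$$
The summation convention is used only here and in §§2–3.

Two metrics $g_1,g_2$ are *almost compatible* if the symbols $\Gamma^{ij}_k$ of the nondegenerate combinations $\lambda_1g_1+\lambda_2g_2$ are linear in the constants $(\lambda_1,\lambda_2)$. They are *compatible* if $R^{ij}_{kl}$ is linear as well. By homogeneity it suffices to consider $g_\lambda=g_1+\lambda g_2$. A *flat pencil* is a compatible pair of flat metrics.

The pair is *nonsingular* if $L=g_1g_2^{-1}$ has $N$ distinct eigenvalues. The Nijenhuis tensor of $L$ is
$$\mathcal N(X,Y)=[LX,LY]-L[LX,Y]-L[X,LY]+L^2[X,Y].$$
Given functions $h^i(u^i)$ and $\beta_{ij}(u)$, write
$$D_i=h^i\partial_i+\tfrac12(h^i)',\qquad \Lambda_{ij}(h)=D_i\beta_{ij}+D_j\beta_{ji}+\sum_{l\ne i,j}h^l\beta_{li}\beta_{lj}\quad(i\ne j).$$

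**Theorem 1** (Mokhov [M, Theorems 2.4, 2.5, 3.1, 5.1 and §§8–9]).

**(a)** *Two metrics are almost compatible if and only if $\mathcal N=0$.*

**(b)** *A nonsingular almost compatible pair is compatible.*

**(c)** *A nonsingular compatible pair has, in suitable coordinates, the form*
$$g_2^{ij}=H_i^{-2}\delta^{ij},\qquad g_1^{ij}=f^i(u^i)H_i^{-2}\delta^{ij}.\tag{1}$$
*Conversely, every pair (1), nonsingular or not, is compatible.*

**(d)** *The pair (1) is a flat pencil if and only if the rotation coefficients $\beta_{ij}=\partial_iH_j/H_i$ satisfy*
$$\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}\quad(i,j,k\text{ distinct}),\qquad \Lambda_{ij}(1)=\Lambda_{ij}(f)=0\quad(i\ne j).\tag{2}$$
*Thus (2) describes all nonsingular flat pencils.*

**(e)** *System (2) is integrated by linear equations. Let the functions $F_{ij}(x,y)$ satisfy*
$$D_xF_{ij}(x,y)+D_yF_{ji}(y,x)=0\qquad\text{for all }i,j\text{ and for }h=1,\ h=f,\tag{3}$$
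*where $D_x$ is $D_i$ acting in $x$ and $D_y$ is $D_j$ acting in $y$. Let $K$, which depends on $u$, solve*
$$K_{ij}(x,y)=F_{ij}(x,y)+\sum_l\int_{a}^{u^l}F_{il}(x,z)K_{lj}(z,y)\,dz,\tag{4}$$
*with $a=-\infty$. Then $\beta_{ij}(u)=K_{ij}(u^i,u^j)$ solves (2).*

Like every dressing statement, (e) presupposes decay at infinity and unique solvability of (4). These assumptions are implicit in [M]. We state them in §5, where we also translate (e) into Mokhov's notation.

### Earlier proofs

Mokhov [M] proves (a) by an index calculation. For (b) and (c) he diagonalizes $L$ by Nijenhuis's theorem [Nij] and computes every curvature component of the diagonal pencil. For (e) he quotes Zakharov's dressing theorem for the Lamé equations [Z] and applies it to two gauge-equivalent kernels.

The simplest alternatives I know are the following.

- David and Strachan [DS] give a short coordinate-free proof of (a). By two further tensor calculations they reduce compatibility to a quadratic condition on the difference of the two connections. They also reprove (b), in an appendix.
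- Ferapontov [F] obtains (2) and gives a Lax pair for it. He notes that, for flat metrics, (b) can be read off from (2).

Recent work such as [BKM] still quotes the compatibility criterion under the hypothesis of distinct eigenvalues.

### What is new

1. **The proof of (b)** in §3 replaces the curvature calculations by a remark on skew-symmetric matrices. It needs no eigenvectors, normal form or intermediate criterion. It proves the stronger Theorem 2, which allows Jordan blocks.
2. **The proof of (e)** in §5 treats $h=1$ and $h=f$ by one identity. It uses no Lax operators or gauge transformations, and it proves Zakharov's theorem instead of quoting it.
3. **A supplement**, not needed for Theorem 1, shows that the same identity with a finite lower limit produces *all* local solutions of (2) (Theorem 3).

To my knowledge, Theorem 2 and the construction in Theorem 3 are new. Section 2 condenses the argument of [DS], and §4 is classical. They are included to make the proof complete. Beyond textbook facts, the only external input is the Frobenius theorem for a single 1-form, in its complex version when there are non-real eigenvalues.

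## 2. The connection: proof of (a)

Sections 2 and 3 apply equally to complex-valued metrics.

Put $\Gamma^{ij}=\Gamma^{ij}_k\,du^k$. The Levi-Civita connection is metric and torsion-free, so
$$dg^{ij}=-\Gamma^{ij}-\Gamma^{ji},\qquad [g\,du^i,g\,du^j]=g(\Gamma^{ji}-\Gamma^{ij}).$$
Hence $-2\Gamma^{ij}=dg^{ij}+g^{-1}[g\,du^i,g\,du^j]$.

Apply this to $g_\lambda=(L+\lambda)g_2$, and set $X=g_2du^i$, $Y=g_2du^j$. The operators $L+\lambda$ and $L$ have the same Nijenhuis tensor, so
$$g_\lambda^{-1}[(L+\lambda)X,(L+\lambda)Y]=g_\lambda^{-1}\mathcal N(X,Y)+g_2^{-1}\big([LX,Y]+[X,LY]-L[X,Y]+\lambda[X,Y]\big).$$
Therefore
$$-2\big(\Gamma^{ij}(g_\lambda)-\Gamma^{ij}(g_1)-\lambda\Gamma^{ij}(g_2)\big)=(g_\lambda^{-1}-g_1^{-1})\,\mathcal N(X,Y).$$
The factor $g_\lambda^{-1}-g_1^{-1}=-\lambda g_\lambda^{-1}g_2g_1^{-1}$ is invertible for $\lambda\neq0$. This proves (a). ∎

## 3. The curvature: proof of (b)

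Part (b) is a special case of the following statement.

**Theorem 2.** *If every complex eigenspace of $L$ is one-dimensional, then almost compatibility implies compatibility.*

*Proof.* We recall the standard contravariant formula for the curvature of a metric (cf. [F, §2]). In the definition of $R^{ij}_{kl}$, move $g^{is}$ under the derivatives, using $\partial_kg^{is}=-\Gamma^{is}_k-\Gamma^{si}_k$. This gives
$$R^{ij}_{kl}=\partial_k\Gamma^{ij}_l-\partial_l\Gamma^{ij}_k+\Gamma^{si}_k\Gamma^j_{sl}-\Gamma^{si}_l\Gamma^j_{sk}.$$
Since $g^{mk}\Gamma^{si}_k=g^{sk}\Gamma^{mi}_k$, it follows that
$$g^{mk}R^{ij}_{kl}=g^{mk}\big(\partial_k\Gamma^{ij}_l-\partial_l\Gamma^{ij}_k\big)+\Gamma^{mi}_s\Gamma^{sj}_l-\Gamma^{mj}_s\Gamma^{si}_l.\tag{5}$$
We need only that the right side is a quadratic form in $(g^{ij},\Gamma^{ij}_k,\partial_l\Gamma^{ij}_k)$.

Fix a point and the indices $i,j$. Let $S(g)$ be the skew-symmetric matrix $(R^{ij}_{kl})_{k,l}$ of a metric $g$. By (5) and almost compatibility,
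$$g_\lambda\,S(g_\lambda)=P(\lambda),$$
where $P$ is a polynomial of degree at most 2 whose $\lambda^2$-coefficient is $g_2S(g_2)$. So $S(g_\lambda)$ is a rational function of $\lambda$, and $S(g_\lambda)=\lambda S(g_2)+O(1)$ at infinity.

Suppose it has a pole at $\lambda_0\in\mathbb C$, with leading Laurent coefficient $A\ne0$. Since $P$ has no pole, $g_{\lambda_0}A=0$. By hypothesis $\dim\ker g_{\lambda_0}\le1$, so $A$ has rank one. But $A$ is skew-symmetric, so its rank is even, a contradiction.

Thus $S(g_\lambda)-\lambda S(g_2)$ is a bounded rational function, hence a constant. Setting $\lambda=0$ shows that the constant is $S(g_1)$. ∎

## 4. Coordinates: proof of (c) and (d)

**Proof of (c).** If $Le_i=f^ie_i$, the Leibniz rule gives
$$\mathcal N(e_i,e_j)=(L-f^i)(L-f^j)[e_i,e_j]+(f^i-f^j)\big(e_i(f^j)\,e_j+e_j(f^i)\,e_i\big).\tag{6}$$

Let the pair be nonsingular and compatible. The operator $L$ is $g_2$-self-adjoint with simple spectrum, so it has an orthonormal eigenframe $e_i$. Let $\theta^i$ be the dual coframe.

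By (a), expression (6) vanishes. Its first term has no component along $e_i$ or $e_j$, so the two terms vanish separately. Hence $e_j(f^i)=0$ for $j\ne i$, and $\theta^k([e_i,e_j])=0$ for $k\ne i,j$. In other words,
$$df^k\wedge\theta^k=0,\qquad \theta^k\wedge d\theta^k=0 .$$
By the Frobenius theorem $\theta^k=H_k\,du^k$, and then $f^k=f^k(u^k)$. This is (1).

(For a non-real eigenvalue of a smooth real pair, use the complex Frobenius theorem [Nir]: a smooth complex 1-form with $\theta\wedge d\theta=0$ and $\theta\wedge\bar\theta\ne0$ is locally $H\,du$ with $H,u$ complex-valued. It applies because $\bar\theta^k$ belongs to the different eigenvalue $\bar f^k$. The $\partial_k$ then denote the frame dual to the $du^k$.)

Conversely, for a pair (1), formula (6) with $e_i=\partial_i$ gives $\mathcal N=0$. If the pair is nonsingular, it is compatible by (a) and (b). Otherwise replace $f^k$ by $f^k+k\varepsilon$. For small $\varepsilon\ne0$ the new pair is nonsingular near a given point. Let $\varepsilon\to0$ in the compatibility identities at that point. ∎

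**Proof of (d).** By (c), we need only decide when both metrics are flat. The skew matrix $\omega_{ij}=\beta_{ji}du^i-\beta_{ij}du^j$ satisfies $d\theta^i+\sum_j\omega_{ij}\wedge\theta^j=0$ for $\theta^i=H_idu^i$. It is therefore the connection form of $g_2$. For $i\neq j$ its curvature is
$$(d\omega+\omega\wedge\omega)_{ij}=-\Lambda_{ij}(1)\,du^i\wedge du^j+\sum_{k\ne i,j}du^k\wedge\big(T_{jik}\,du^i-T_{ijk}\,du^j\big),$$
where $T_{ijk}=\partial_k\beta_{ij}-\beta_{ik}\beta_{kj}$.

Passing to the metric $h^i(u^i)H_i^{-2}\delta^{ij}$ multiplies $\beta_{ij}$ and $T_{ijk}$ by $\sqrt{h^i}/\sqrt{h^j}$. It replaces $\Lambda_{ij}(1)$ by $\Lambda_{ij}(h)/(\sqrt{h^i}\sqrt{h^j})$. So this metric is flat exactly when $T=0$ and $\Lambda(h)=0$. Take $h=1$ and $h=f$. ∎

Taking $h=f+\lambda$ presents (2) as a zero-curvature condition with a spectral parameter. This is Ferapontov's Lax pair [F].

## 5. Integration: proof of (e)

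### Notation and assumptions

Here the variables are real and functions may be complex-valued. Let $I$ be the disjoint union of $N$ intervals $I_l=(-\infty,b^l)$, and regard $u^l$ as a point of $I_l$. Then $h$ is one function on $I$, and $F$ and $K$ are scalar kernels on $I\times I$. For kernels $A,A'$ put
$$A^T(x,y)=A(y,x),\qquad (AA')(x,y)=\sum_l\int_a^{u^l}A(x,z)A'(z,y)\,dz,$$
where the $l$-th integral is taken in $I_l$. Equation (4) becomes $K=F(1+K)$.

Let $D=h\,\partial+\frac12h'$ act on the first variable of a kernel. For $t=(t^1,\dots,t^N)$ with $t^l\in I_l$, put
$$B_t[A](x,y)=\sum_l h(t^l)A(t^l,x)A(t^l,y),\qquad E_t[A]=DA+(DA)^T+B_t[A].$$
A scalar subscript $t$ stands for $(t,\dots,t)$, and $B_{-\infty}$ is the pointwise limit as $t\to-\infty$.

The analytic assumptions of (e) are as follows, for some positive continuous functions $p,q$ on $I$ with $pq$ integrable.

- *Decay.* $F$ and each of its derivatives is $O(p(x)q(y))$. For $h=1,f$, the kernels $DF$ and $B_t[F]$ are $O(q(x)q(y))$, uniformly as $t\to-\infty$, and $B_{-\infty}[F]=0$.
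- *Unique solvability.* For the $u$ considered, $1-F$ is invertible on the Banach space of continuous functions that are $O(p)$.

The decay assumption covers, for instance, rapidly decreasing $F$ when $f,f'$ grow polynomially. The assumptions give $K=O(p(x)q(y))$, with $K$ smooth in $x,y$ and continuous in $u$. All integrals below converge absolutely, and limits pass under them by dominated convergence.

### Two identities

**Lemma.** *If $K=F(1+K)$, then*
$$\frac{\partial K(x,y)}{\partial u^k}=K(x,u^k)\,K(u^k,y),\tag{7}$$
$$E_u[K]=(1+K^T)\,E_a[F]\,(1+K).\tag{8}$$

Formula (7) is the classical Bellman–Krein formula [B]. Deriving differential equations for endpoint values of a resolvent from boundary terms is familiar from the work of Tracy and Widom [TW].

*Proof.* Change $u^k$ to $v$, and call the new solution $\tilde K$. Subtract the two equations (4) and apply the new operator $(1-F)^{-1}$. The result is
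$$\tilde K(x,y)-K(x,y)=\int_{u^k}^{v}\tilde K(x,z)K(z,y)\,dz,$$
which gives (7).

From $F(1+K)=K$ we get $(DF)(1+K)=DK$ and $(1+K^T)B_a[F](1+K)=B_a[K]$. So the right side of (8) is
$$DK+(DK)^T+B_a[K]+K^T(DK)+(DK)^TK.$$
The last two terms together are the integral of $\partial_z\big(h(z)K(z,x)K(z,y)\big)$, which equals $B_u[K]-B_a[K]$. ∎

**Proof of (e).** Put $\beta_{ij}=K(u^i,u^j)$ for all $i,j$, including $i=j$. For distinct $i,j,k$, formula (7) gives $\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}$. For $i\ne j$ it gives
$$D_i\beta_{ij}=(DK)(u^i,u^j)+h^i\beta_{ii}\beta_{ij}.$$
The last term is the term $l=i$ of $B_u[K](u^i,u^j)=\sum_lh^l\beta_{li}\beta_{lj}$. The same holds with $i$ and $j$ exchanged, so
$$\Lambda_{ij}(h)=E_u[K](u^i,u^j).\tag{9}$$
Equations (3) say that $E_{-\infty}[F]=0$ for $h=1$ and $h=f$. By (8) and (9), $\Lambda_{ij}(1)=\Lambda_{ij}(f)=0$. ∎

This completes the proof of Theorem 1.

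**Remark 1 (Mokhov's notation).** His $F_{ij}(x,y)$ is our $F_{ji}(-y,-x)$. His $K_{ij}(s,s',u)$ is our $K_{ji}(u^j-s',u^i-s)$, computed at the point $u-(s,\dots,s)$. So his parameter $s$ is a translation of $u$.

His two differential relations are (3) for $h=1$ and, up to the factor $\sqrt{f(x)f(y)}$, for $h=f$. His substitution $F=\partial_y\Phi$ with $\Phi^T=-\Phi$ solves the first relation. It turns the second into his final linear equations
$$2\big(f(x)-f(y)\big)\Phi_{xy}+f'(x)\Phi_y-f'(y)\Phi_x=0 .$$

**Remark 2 (a condition at infinity is necessary).** Take $N=2$, $f(x)=e^{-2x}$, $F_{12}=-F_{21}=e^{x+y}$ and $F_{ii}=0$. Then (3) holds, and so do all the assumptions except $B_{-\infty}[F]=0$ for $h=f$. Solving (4) gives $\beta_{12}=-\beta_{21}=w(u^1+u^2)$, where $w(t)=4e^t/(4+e^{2t})$. Hence $\Lambda_{12}(f)=(f^1-f^2)(w'-w)\not\equiv0$.

## 6. Supplement: all local solutions

Part (e) does not claim to produce every solution. Ferapontov [F] observed that the general solution of (2) depends on $N(N-1)$ functions of one variable. The Lemma constructs this general solution from linear equations.

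Take $I_l=[-\delta,\delta]$ and $a=0$, with oriented integrals. For smooth $F$ and small $u$, equation (4) is solved by its Neumann series. Formulas (7)–(9) hold with the same proofs, and no decay assumption is needed.

**Theorem 3.** *Let $f^i$ and $\varphi_{ij}$ $(i\ne j)$ be smooth functions near $0\in\mathbb R$, with the $f^i(0)$ distinct. Then (2) has exactly one germ of solution at $0$ with $\beta_{ij}=\varphi_{ij}(u^j)$ on the $u^j$-axis.*

*To obtain it, put $\varphi_{ii}=0$, $F_{ii}=0$ and $C_{ij}(x,y)=\sum_lh^l(0)\varphi_{li}(x)\varphi_{lj}(y)$. For $i\ne j$ solve the linear equations*
$$D_xF_{ij}(x,y)+D_yF_{ji}(y,x)+C_{ij}(x,y)+\int_0^xC_{ii}(x,z)F_{ij}(z,y)\,dz+\int_0^yC_{jj}(y,z)F_{ji}(z,x)\,dz=0\tag{10}$$
*for $h=1,f$, with $F_{ij}(0,y)=\varphi_{ij}(y)$. Then solve (4) with $a=0$ and put $\beta_{ij}=K_{ij}(u^i,u^j)$.*

*Proof.* **Solving (10).** Fix $i<j$ and put $P(x,y)=F_{ij}(x,y)$, $Q(x,y)=F_{ji}(y,x)$. Since $f^i(x)\ne f^j(y)$ near the origin, the two equations (10) can be solved for $\partial_xP$ and $\partial_yQ$. Integrate from the given values $P(0,y)$ and $Q(x,0)$. This yields a linear Volterra system with smooth coefficients, whose integral operator is a contraction for small $\delta$. On the same square it is a contraction in each $C^m$, for the norm $\sum_{|\alpha|\le m}\varepsilon^{|\alpha|}\sup|\partial^\alpha\cdot|$ with $\varepsilon=\varepsilon(m)$ small. So there is a unique smooth solution.

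**Checking (2).** The first group of equations follows from (7).

For the second, note that $B_0[F]=C$. Define $V(x,z)=C(x,z)$ if $x,z$ lie in the same interval, $z$ is between $0$ and $x$, and $z\ne x$. Put $V(x,z)=0$ otherwise. Let $I_u\subset I$ be the union of the segments from $0$ to $u^l$. On $I_u\times I_u$, away from $x=y$,
$$E_0[F]=V(1-F)+(1-F^T)V^T.$$
Indeed, on the off-diagonal blocks this is (10), and on the diagonal blocks it reads $C=V+V^T$. Since $(1-F)(1+K)=1$, formulas (8) and (9) give
$$\Lambda_{ij}(h)=\big((1+K^T)V+V^T(1+K)\big)(u^i,u^j).$$
This is zero, because $V(x,u^l)=0$ for all $x\in I_u$ and all $l$.

**Initial values.** On the $u^j$-axis only the term $l=j$ occurs in (4). From $F_{jj}=0$ we get $K_{jj}=0$, and hence $K_{ij}=F_{ij}$. So $\beta_{ij}=F_{ij}(0,u^j)=\varphi_{ij}(u^j)$.

**Uniqueness.** Since $f^i\ne f^j$, system (2) expresses every $\partial_k\beta_{ij}$ with $k\ne j$ as a polynomial in $\beta$ with smooth coefficients. Let $\mu(r)$ be the largest difference between two solutions with the same data on the cube $|u^l|\le r$. Integrating from the $u^j$-axis gives $\mu(r)\le c\,r\,\mu(r)$, with $c$ independent of small $r$. So $\mu(r)=0$ for small $r$. ∎

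The metrics are explicit too. For a nowhere vanishing smooth function $\eta$ on $I$, put
$$H_j=\eta(u^j)+\sum_l\int_0^{u^l}\eta(z)K(z,u^j)\,dz.$$
By (7), $\partial_iH_j=\beta_{ij}H_i$ for $i\ne j$. Also $H_j=\eta(u^j)$ on the $u^j$-axis, and these values determine $H$ by the same uniqueness argument. So every nonsingular flat pencil with real eigenvalues arises locally from this construction.
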